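\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\lb{\label}
\def\E{{\cal E}}
\def\D{{\cal D}}
\def\sgn{\mathop{\rm sgn}}

\begin{document}

\title{Self-intersecting worldlines of charged particles\\
coming from infinity in NUTty Einstein-Maxwell spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether a charged test particle coming from infinity can meet its own
past in a Reissner-Nordstr\"om-NUT spacetime with non-periodic time.
Cl\'ement and Guenouche concluded that it cannot in the massless magnetic case,
and conjectured the same for arbitrary charges. We show that both statements
are false. In the massless magnetic case, with Misner string parameter
$|C|\le1$, self-intersections occur for a suitable charge-to-mass ratio if and
only if the Lorentz factor at infinity exceeds $(3+2|C|)/(2+2|C|)$. More
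generally, weak chronology protection fails in every spacetime of the family
with non-zero magnetic charge. We also prove that it holds for weakly charged
particles, and for all particles outside black holes of non-negative mass whose
electric charge is dominant.
\end{abstract}

\section{Introduction}

Many exact solutions of general relativity contain closed timelike curves
(CTCs), the best known being G\"odel's universe \cite{godel}. Hawking's
chronology protection conjecture \cite{haw} concerns the formation of such
curves. For stationary spacetimes, where they have always been present, one can
ask a dynamical question instead: do the equations of motion ever bring a test
body back to an event which it has already visited?

The Reissner-Nordstr\"om-NUT or Brill spacetimes \cite{brill} are a natural
testing ground. They carry a mass $m$, a NUT charge $n$, and electric and
magnetic charges $q$ and $p$. If Misner's periodic identification of time
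\cite{misner} is not made, they contain one or two line singularities, the
Misner strings \cite{bonnor}, whose strengths are set by a parameter $C$ and
which are surrounded by CTCs. Cl\'ement, Gal'tsov and Guenouche showed that for
$|C|\le1$ there are nevertheless no closed causal geodesics \cite{TNUT,wnut}.
The absence of closed timelike geodesics has since been proved for Kerr
\cite{sanzeni}, while geodesic time travel is possible in the over-rotating
five-dimensional solutions studied in \cite{GH}.

Charged particles have more freedom. Their motion along CTCs was considered in
\cite{novello} for the G\"odel universe. In the Kerr-Newman spacetime, Caponio,
Sanzeni and Suhr recently found closed circular orbits behind the inner
horizon, as well as closed broken orbits involving particle decays \cite{CSS}.
In a Brill wormhole, closed charged worldlines were found in \cite{wnut}, but
they are trapped near the neck. This led Cl\'ement and Guenouche \cite{CG} to
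the {\em weak chronology protection} criterion (WCP), which only requires that
observers starting far away never return to an event of their own history. From
a study of the unstable circular orbits they concluded that charged observers
satisfy WCP when $m=q=0$, and they conjectured that this remains so with all
four charges present. We know of no later work on this conjecture.

In this paper we disprove the conclusion and the conjecture, and prove
statements which replace them. By symmetry we may take $n>0$ and $p\ge0$. We
write $e=\sqrt{q^2+p^2}$, and $\kappa$ for the charge-to-mass ratio of the
particle. A Lorentz-force worldline is called {\em incoming} if $r\to+\infty$
in its infinite past, and $E_0\ge1$ is then its asymptotic Lorentz factor. We
denote by $\D$ the whole spacetime for a wormhole. For a black hole with
horizons $r_-\le r_+$, $\D$ is the exterior region $r>r_+$ from which the
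particle comes. Our results are the following.

\medskip\noindent
{\bf (A)} {\em Let $m=q=0$, $p>0$ and $|C|\le1$, and put}
\be\lb{Ec}
E_c=\frac{3+2|C|}{2+2|C|}\,.
\ee
{\em No incoming worldline with $E_0\le E_c$ self-intersects, whatever $\kappa$.
For every $E_0>E_c$ and every sufficiently large $\kappa$, some incoming
worldline with this value of $E_0$ self-intersects.}

\medskip\noindent
{\bf (B)} {\em Let $p>0$, with $m$, $q$ and $C$ arbitrary. For every
sufficiently large $|\kappa|$, with a suitable sign, there are self-intersecting
incoming worldlines, unless the spacetime is a black hole with}
\be\lb{exc}
q>0,\qquad qr_+\ge np,\qquad r_-=n(e-q)/p\,.
\ee
{\em The whole worldline can be taken in $\D$ for all wormholes and for black
holes with $q\le0$ or $qr_+<np$. If $q\le0$ it can be taken arbitrarily far
from the centre. The exception (\ref{exc}) cannot be dropped.}

\medskip\noindent
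{\bf (C)} {\em Let $|C|\le1$. No incoming worldline self-intersects in $\D$ if
$|\kappa|(e+p)<4n$. The same is true for all $\kappa$ if the spacetime is a
black hole with $m\ge0$, and either $p=0$ or}
\be\lb{dom}
r_+>0,\qquad qr_+\ge np\,(3+2n^2/r_+^2)\,.
\ee

The reflection $r\to-r$ changes $(m,q)$ into $(-m,-q)$. So if observers may
start from either asymptotic end, (B) shows that WCP fails in {\em every} Brill
spacetime with $p\neq0$. We also show that it fails in some purely electric
wormholes, along loops which do not wind around a Misner string.

Sect.~2 recalls the equations of motion and reduces the problem to the
vanishing of one integral. Statement (C) is proved in Sect.~3, (A) in Sect.~4
and (B) in Sect.~5, except for the last assertion of (B), which is proved in
the Appendix. Sect.~6 lists what remains open.

\section{Charged particle motion in the Brill spacetime}

\subsection{Equations of motion}

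From now on $n=1$. The Brill solution is
\be\lb{brill}
ds^2=-f\omega^2+f^{-1}dr^2+\Sigma\,(d\theta^2+\sin^2\theta\,d\varphi^2),
\qquad A=\Phi\,\omega,
\ee
with $\omega=dt-2(\cos\theta+C)\,d\varphi$, $\Sigma=r^2+1$ and
\be
f=\frac{(r-m)^2+b^2}{\Sigma},\qquad
\Phi=\frac p2+\frac{qr-p}{\Sigma},\qquad b^2=e^2-m^2-1 .
\ee
Note that $|\Phi|\le e/2$. For $b^2>0$ this is a wormhole. For $b^2\le0$ it is a
black hole, with $r_++r_-=2m$ and $r_+r_-=e^2-1$, and we use its maximal
analytic extension \cite{miller,wnut} without identifications. A connected
region where $f>0$ will be called a {\em block}.

The motion derives from the Lagrangian
$\frac12g_{\alpha\beta}\dot x^\alpha\dot x^\beta+\kappa A_\alpha\dot x^\alpha$.
We normalize $g_{\alpha\beta}\dot x^\alpha\dot x^\beta=-\mu^2$, so that the
physical charge-to-mass ratio is $\kappa/\mu$. We take $\mu=1$ except in
Sect.~5, where large charges are treated as the limit $\mu\to0$. Primes denote
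derivatives with respect to the Mino time $\lambda$, defined by
$d\tau=\Sigma\,d\lambda$. The separated equations \cite{ZS,kagra,wnut,CG} are
\begin{align}
r'^2&=R(r)\equiv\Sigma^2\left[\E^2-f\left(\mu^2+l^2/\Sigma\right)\right],
\qquad r''=\tfrac12\,\partial_rR, \lb{rad}\\
\varphi'&=\frac{J_z-2E\cos\theta}{\sin^2\theta},\qquad
\theta''=\varphi'\sin\theta\,(\varphi'\cos\theta-2E), \lb{ang}\\
t'&=\Psi(r)+2(\cos\theta+C)\,\varphi',\qquad
\Psi\equiv\Sigma\E/f. \lb{time}
\end{align}
Here $E$, $J_z$ and $l=(\theta'^2+\sin^2\theta\,\varphi'^2)^{1/2}$ are
constants, $R$ is a polynomial of degree at most four, and
\be\lb{eff}
\E=E+\kappa\Phi=E_0+\kappa\,\frac{qr-p}{\Sigma},\qquad
E=E_0-\frac{\kappa p}2 .
\ee
An incoming worldline has $E_0\ge\mu$. The constant $E$, however, can be large
and negative, and this will be essential. By (\ref{rad}), $\E$ has a constant
sign $\epsilon$ along the part of a worldline lying in a block, with
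$\epsilon=+1$ in $\D$. A worldline with $\E(r_\pm)\neq0$ crosses the horizon
regularly, in the advanced or the retarded chart.

For $l>0$ the point $(\theta,\varphi)$ moves uniformly on a circle of the unit
sphere, with Mino period $2\pi/J$, where $J=\sqrt{l^2+4E^2}$. The axis of this
circle is the conserved vector $\vec J$, whose direction can be chosen freely.
During one period the second term of (\ref{time}) changes $t$ by
$-2\pi\Lambda/J$, where (Eq.~(3.36) of \cite{wnut}, Sect.~4 of \cite{CG})
\be\lb{Lambda}
\begin{aligned}
\Lambda&=2\sigma J-4E,\\
\sigma&=-\tfrac12\left[(C+1)\sgn(J_z-2E)+(C-1)\sgn(J_z+2E)\right].
\end{aligned}
\ee
Thus $\sigma=\sgn E$ if $|J_z|<2|E|$, and $\sigma=-C\sgn J_z$ if $|J_z|>2|E|$.
Circles through a pole are continued as in \cite{wnut}, with $\sgn0=0$. It
follows that
\be\lb{sigma}
|\sigma|\le1,\qquad\mbox{and}\qquad\sigma\le|C|\ \mbox{ if }E<0
\qquad(|C|\le1).
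\ee

The counterexamples in (A) and (B) only use the solutions with $J_z=\pm J$,
\be\lb{axial}
\cos\theta=\pm2E/J,\qquad\varphi'=\pm J,\qquad t'=\Psi(r)+4E\pm2CJ .
\ee
These can be checked directly in (\ref{ang}) and (\ref{time}). They have
$\sigma=\mp C$, and for $l>0$ they never touch a string.

\subsection{The condition for self-intersection}

Along an incoming worldline $r$ decreases strictly, either forever or until it
reaches a simple zero $r_0$ of $R$, where the particle is reflected. Horizons
are crossed in one direction only, so a worldline never re-enters a region
which it has left through a horizon. A self-intersection therefore requires a
reflection with $f(r_0)>0$, and takes place in the same block. It also requires
$l>0$, since otherwise $t'=\Psi$ has a fixed sign.

Put $\lambda=0$ at the reflection. Two points of the worldline have the same
radius only if their Mino times are opposite. They also have the same angular
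position only if these times are $\pm\pi N/J$, with $N$ a positive integer.
Their time difference is then
\be\lb{TN}
T_N=2\int_0^{\pi N/J}\left[\Psi(r(\lambda))-\Lambda\right]d\lambda .
\ee
So, as in \cite{CG}, the worldline self-intersects if and only if $T_N=0$ for
some $N$ such that the arc $|\lambda|\le\pi N/J$ stays in the block.

We shall locate zeros of $T_N$ by continuity. Let $r_b$, equal to $r_-$ or
$+\infty$, be the upper end of the block. Set $\epsilon T_N=+\infty$ if the
solution reaches $r_b$ at a Mino time not exceeding $\pi N/J$. Let the constants
$(E,l,\mu)$ vary, with $\kappa$ and $\sigma$ fixed, $J>0$ and
$(l,\mu)\neq(0,0)$. Assume that $r_0$ remains a simple zero in the block,
depending continuously on the constants, and that $R>0$ for $r>r_0$.

Where $T_N$ is finite it is continuous, because the solution of
$r''=\partial_rR/2$ with $r(0)=r_0$, $r'(0)=0$ depends continuously on the
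data. Suppose now that $\epsilon T_N=+\infty$ for some values of the constants,
and take any $r_1\in(r_0,r_b)$. For nearby values the solution passes $r_1$
before the time $\pi N/J$. Since $R\le\Sigma^2\E^2$ in the block, we have
$|\Psi|\,d\lambda\ge dr/f$, so that
\be
\epsilon T_N\ge2\int_{r_0}^{r_1}\frac{dr}f-\frac{2\pi N|\Lambda|}J .
\ee
The integral diverges as $r_1\to r_b$. Hence {\em $\epsilon T_N$ is continuous
with values in $(-\infty,+\infty]$, and a change of sign along a family with
$l,\mu>0$ gives a self-intersecting worldline.}

\section{Worldlines which cannot self-intersect}

In this section $|C|\le1$ and the worldline is reflected in $\D$. It is enough
to show that $\Psi>\Lambda$ at each of its points. By (\ref{sigma}),
$\Lambda\le2J-4E$. As observed in \cite{CG}, the inequality $\Psi>2J-4E$ follows
from
\be\lb{Q}
Q\equiv(\Psi+4E)^2-4J^2=\Psi^2+8E\Psi-4l^2>0 ,
\ee
because (\ref{Q}) implies $\Psi+8E>0$, and so $\Psi+4E>0$. In \cite{CG} this
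quantity was evaluated on circular orbits. We bound it along the whole
worldline by means of the radial equation, as was done for geodesics in
\cite{TNUT}. The condition $R\ge0$ reads
\be\lb{lbound}
l^2\le\E\Psi-\Sigma<\frac f\Sigma\,\Psi^2 .
\ee

\subsection{Weakly charged particles}

The first inequality in (\ref{lbound}) gives
\be
Q\ge\left(\Psi-2\sqrt\Sigma\right)^2+4\Psi\left(\sqrt\Sigma-\E+2E\right).
\ee
There is therefore no self-intersection if, all along the worldline,
\be\lb{crit}
\E-2E<\sqrt\Sigma .
\ee
By (\ref{eff}), $\E-2E=\kappa(\Phi+p/2)-E_0\le|\kappa|(e+p)/2-1$. This is less
than $1$ when $|\kappa|(e+p)<4$, which proves the first part of (C).

\subsection{Black hole exteriors}

Let $b^2\le0$ and $m\ge0$. Then $r_+\ge0$ and $r_-\ge-r_+$, so that in $\D$
\be\lb{fbound}
\Sigma f=(r-r_+)(r-r_-)\le r^2-r_+^2 .
\ee
In particular $4f/\Sigma\le4r^2/\Sigma^2\le1$, and (\ref{lbound}) gives
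$\Psi>2l$. So $Q>0$ whenever $E\ge0$. This settles the case $p=0$, where
$E=E_0$.

Suppose now that $p>0$, that (\ref{dom}) holds, and that $E<0$. Put $K=\kappa p$
and $s=q/p$. From (\ref{eff}) we have $K>0$, $8|E|<4K$ and $\Psi>K(sr-1)/f$.
Together with (\ref{lbound}) this gives
\be\lb{Qdom}
Q>\frac{K\Psi}{f}\left[(sr-1)\left(1-\frac{4f}\Sigma\right)-4f\right].
\ee
Let $x=r/r_+>1$ and $\Sigma_+=r_+^2+1$. Condition (\ref{dom}) says that
$sr_+-1\ge2\Sigma_+/r_+^2$. Using also (\ref{fbound}), we find
\be
\begin{gathered}
sr-1\ge\frac{2x\Sigma_+}{r_+^2},\qquad
1-\frac{4f}\Sigma\ge1-\frac{4(\Sigma-\Sigma_+)}{\Sigma^2}
\ge\frac{r_+^2}{\Sigma_+},\\
4f\le4\left(1-x^{-2}\right)<2x .
\end{gathered}
\ee
The bracket in (\ref{Qdom}) is thus positive, and (C) is proved.

\section{The threshold in the massless magnetic case}

Let $m=q=0$, and put
\be
K=\kappa p,\qquad y=1/\Sigma,\qquad\nu=2+2|C| ,
\ee
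so that $E_c=1+1/\nu$ and
\be
\E=E_0-Ky,\qquad2E=2E_0-K,\qquad f=1-2y+p^2y .
\ee

\subsection{Below the threshold}

Any reflection takes place in $\D$. Indeed, in the black hole case suppose that
$R>0$ for $r>r_+$. Then $\E(r_+)\neq0$, since otherwise $R$ would be negative
just outside the horizon, in the extreme case as well. So $R(r_+)>0$. Also
$R>0$ between the horizons, and $R$ is even in $r$. Hence $R$ has no real zero
and there is no reflection.

If $K<4$ then
\be
\E-2E=K(1-y)-E_0\le3-4y\le y^{-1/2},
\ee
where the first inequality is strict for $y<1$ and the second for $y=1$. The
second follows from $1-3y^{1/2}+4y^{3/2}=(1+y^{1/2})(1-2y^{1/2})^2$. So
(\ref{crit}) holds, and there is no self-intersection at any energy.

There remains the case $K\ge4$, with $E_0\le E_c\le3/2$. Then $E<0$. At a point
of the worldline put $h=\sqrt f$ and $\gamma=\E/h$. The radial equation gives
$\gamma\ge1$ and $yl^2\le\gamma^2-1$. Moreover
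\be\lb{Ey}
0<2|E|\,y=E_0(1-2y)-\gamma h .
\ee
We may therefore define $w=\sqrt{1-2y}\in(0,1)$. Since $h\ge w$, (\ref{Ey})
implies $E_0w^2>w$, and hence
\be\lb{w}
(\nu+1)\,w>(\nu+1)/E_0\ge\nu .
\ee
We need two elementary inequalities. The first is
\be\lb{el1}
h^{-1}+\nu h\ge(\nu+1)\min(h,1)\ge(\nu+1)\,w .
\ee
The second follows from the identity
$(\gamma-w)^2-(\gamma^2-1)(1-w^2)=(\gamma w-1)^2$:
\be\lb{el2}
yl\le\sqrt{(\gamma^2-1)(1-w^2)/2}\le(\gamma-w)/\sqrt2 .
\ee
By (\ref{sigma}) and $J\le l+2|E|$, we have $\Lambda\le2\nu|E|+2|C|l$. Also
$y\Psi=\gamma/h$ and $\nu E_0\le\nu+1$. Combining these with
(\ref{Ey})--(\ref{el2}), we obtain
\begin{align}
y\,(\Psi-\Lambda)
&\ge\gamma\left(h^{-1}+\nu h\right)-(\nu+1)w^2-\sqrt2\,|C|\,(\gamma-w)
\nonumber\\
&\ge(\gamma-w)\left[(\nu+1)w-\sqrt2\,|C|\right]>0 .
\end{align}
So every $T_N$ is positive, which proves the first half of (A).

\subsection{Above the threshold}

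Fix $E_0>1+1/\nu$, and take the solution (\ref{axial}) with $\sigma=|C|$. Let
$K\to+\infty$, with
\be
r=\sqrt K\,x,\qquad l=\sqrt K\,\ell,\qquad\lambda=u/\sqrt K .
\ee
The radial equation becomes $(dx/du)^2=R/K^2$. Uniformly for bounded $\ell$, the
coefficients of this quartic in $x$ converge to those of
\be\lb{Rinf}
R_\infty(x)=(E_0x^2-1)^2-x^2(x^2+\ell^2)
=(E_0^2-1)x^4-(2E_0+\ell^2)x^2+1 .
\ee
On compact subsets of $x>0$ we also have
\be\lb{lim}
\Psi/K\to E_0x^2-1,\qquad J/K\to1,\qquad\Lambda/K\to\nu .
\ee

As a quadratic in $x^2$, (\ref{Rinf}) has discriminant at least $4$ and positive
roots. So it has four simple real zeros. The largest, $x_0(\ell)$, increases to
infinity with $\ell$, starting from $x_0(0)^2=1/(E_0-1)$. The assumption on
$E_0$ is exactly
\be
E_0\,x_0(0)^2-1=\frac1{E_0-1}<\nu .
\ee
We can therefore choose $0<\ell_1<\ell_2$ such that $E_0x_0^2-1-\nu$ is negative
at $\ell_1$ and positive at $\ell_2$. Choose $u_1>0$ so small that
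$E_0x(u)^2-1-\nu$ keeps these two signs for $0\le u\le u_1$, along the limiting
solutions starting from $x_0(\ell_1)$ and $x_0(\ell_2)$.

For large $K$ and all $\ell\in[\ell_1,\ell_2]$, the largest zero of $R$ is
simple, continuous in $\ell$, and asymptotic to $\sqrt K\,x_0(\ell)$. It lies in
$\D$, and the worldline is incoming. By (\ref{lim}), $\Psi-\Lambda$ is negative
throughout $0\le u\le u_1$ when $\ell=\ell_1$, and positive when $\ell=\ell_2$.
Hence
\be
T_N(\ell_1)<0<T_N(\ell_2)\qquad\mbox{for all }\quad
1\le N\le\frac{u_1J}{\pi\sqrt K}\simeq\frac{u_1\sqrt K}\pi .
\ee
For each such $N$ there is a value of $\ell$ for which the worldline
self-intersects after $N$ turns. This completes the proof of (A). The
construction applies without change to any $m$ and $C$, provided $q=0$.

The mechanism is simple (we restore $n$ in this paragraph). The particle gyrates
tightly around a magnetic field line, and we have chosen this line to be a
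Misner string. As for a spinning cosmic string \cite{DJH}, each turn sets $t$
back by a fixed amount, here $4\pi n(1+|C|)$. Meanwhile $t$ advances by the
cyclotron period $2\pi\E r^2/(\kappa p)\simeq2\pi n\E/(E_0-\E)$. Since
$\E\gtrsim1$, the shortest possible period is $2\pi n/(E_0-1)$, and comparing
the two times gives (\ref{Ec}).

This also locates the gap in \cite{CG}. There it is argued that, far from the
centre, the radial term $\simeq E_0r^2$ in (\ref{time}) dominates the angular
term, so that only reflections near an unstable circular orbit need to be
examined. But the angular term is of order $K$, and so is $r^2$ at the
reflection. The self-intersections found here involve no circular orbit, and
they recede to infinity as $K$ grows.

\subsection{An explicit example}

Take the wormhole $p^2=2$ of \cite{wnut}, for which $f\equiv1$, with $C=0$,
$E_0=2$ and $K=120$. For the solutions (\ref{axial}),
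\be
\Psi=2\Sigma-120,\qquad\Lambda=232,\qquad
R=(2\Sigma-120)^2-\Sigma(\Sigma+l^2).
\ee
Thus $\Psi<\Lambda$ exactly when $\Sigma<176$. For $l=0$ we have $J=116$, and
the Mino time needed to go from the turning point $\Sigma=120$ to $\Sigma=176$
is
\be
\int_{120}^{176}\frac{d\Sigma}{2\sqrt{(\Sigma-1)(\Sigma-120)(3\Sigma-120)}}
>\sqrt{\frac{56}{175\cdot408}}=\frac1{\sqrt{1275}}>\frac\pi{116}.
\ee
So $T_1<0$ for small $l$. For $l=12$, $R$ is negative at $\Sigma=176$, so the
turning point lies further out and $T_1>0$. For some $l\in(0,12)$ the worldline
therefore self-intersects after one turn.

\section{Causality violation in the general case}

The scaling of Sect.~4.2 requires $q=0$. In general we use instead a reflection
close to a zero of $\E$, where a highly charged particle makes many turns while
the radial term in (\ref{time}) remains small.

\subsection{Reflection near a zero of $\E$}

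Call a radius $r_z$ {\em admissible} if
\begin{enumerate}
\item[(i)] $f(r_z)>0$ and $\Phi\,\partial_r\Phi>0$ at $r_z$;
\item[(ii)] $\Phi(r)\neq\Phi(r_z)$ for all $r>r_z$ with $f(r)\ge0$, including
$r=+\infty$.
\end{enumerate}
Given such a radius, put $E=-\kappa\Phi(r_z)$, and choose $\kappa=\pm1$ so that
$E_0=\kappa[\Phi(\infty)-\Phi(r_z)]$ is positive. Then $\E(r_z)=0$. If
$\epsilon$ is the sign of $\partial_r\E(r_z)$, condition (i) gives
$\epsilon E<0$. We take the solution (\ref{axial}) with $\sigma=\epsilon|C|$,
and vary $\mu$ and $l$.

Choose $\delta>0$ so that $f>0$ and $\epsilon\,\partial_r\E>0$ on
$[r_z,r_z+\delta]$. Let $0\le\mu,l\le l_0$, with $(\mu,l)\neq(0,0)$ and $l_0$
small. On this interval the function
$\epsilon\E-[f(\mu^2+l^2/\Sigma)]^{1/2}$ has a positive derivative and changes
sign. So $R$ has exactly one zero $r_0$ there. It is simple, continuous in
$(\mu,l)$, and tends to $r_z$ as $(\mu,l)\to0$.

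Beyond this interval $R$ is positive. This is automatic where $f<0$. The rest of
$[r_z+\delta,+\infty]$ is compact, and there $f$ is bounded while $|\E|$ is
bounded below by (ii), so it suffices to take $l_0$ small. For $\mu>0$ we thus
have incoming worldlines reflected at $r_0$.

For $(\mu,l)=(0,l_0)$ the solution reaches the end of the block in a finite Mino
time, because $R\simeq E_0^2r^4$ at infinity. So $\epsilon T_N=+\infty$ for $N$
large enough, and we fix such an $N$. By Sect.~2.2, $\epsilon T_N>0$ at $l=l_0$
for all small $\mu$.

On the other hand, for $\mu=l=0$ the polynomial $R=\Sigma^2\E^2$ has a double
zero at $r_z$, which is an equilibrium of $r''=\partial_rR/2$. As
$(\mu,l)\to0$, the solution therefore tends to the constant $r_z$, uniformly on
bounded intervals of Mino time. Since $\Psi(r_z)=0$, $J\to2|E|$ and
$\epsilon\Lambda\to4(1+|C|)|E|$, we obtain
\be
\epsilon T_N\to-4\pi N(1+|C|)<0 .
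\ee
For every small $\mu>0$, $T_N$ thus vanishes for some $l\in(0,l_0)$. Recalling
that the physical charge-to-mass ratio is $\kappa/\mu$, we conclude:

\medskip\noindent
{\em If $r_z$ is admissible, then for every sufficiently large charge-to-mass
ratio of the appropriate sign there is an incoming worldline which remains in
$r>r_z$ and self-intersects in the block containing $r_z$.}

\subsection{Case $p>0$}

For $|c|<p/2$ the polynomial
\be\lb{quad}
\Sigma\,(\Phi-c)=(p/2-c)\,r^2+qr-(p/2+c)
\ee
has one negative and one positive root, both simple, and $\Phi<c$ exactly
between them. For $c=0$ the roots are $-1/a$ and $a$, with
\be
a=(e-q)/p .
\ee
Put $r_*=p/q$ if $q>0$, and $r_*=+\infty$ if $q\le0$. For $r>0$ we have
$\Phi<p/2$ exactly when $r<r_*$. In particular $a<r_*$, and $0<\Phi<p/2$ on
$(a,r_*)$.

Any $r_z\in(a,r_*)$ is the positive root of (\ref{quad}) for $c=\Phi(r_z)>0$. So
it is admissible as soon as $f(r_z)>0$. Such a radius can be chosen in $\D$ for
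a wormhole, and for a black hole with $r_+<r_*$. It can be chosen arbitrarily
large if $q\le0$. For the other black holes it can be chosen in the inner block
if $r_->a$.

This leaves the black holes with $r_-\le a<r_*\le r_+$. Suppose that $r_-<a$.
Since $r_+r_-=e^2-1>-1$ and $r_+>a$, we have
\be
-1/a<r_-<a<r_+ .
\ee
For small $c<0$, the negative root of (\ref{quad}) then lies in the inner block,
and the positive root lies strictly between the horizons. At the negative root
$\Phi<0$ and $\partial_r\Phi<0$, so this root is admissible. The only case not
covered is $r_-=a$ with $r_+\ge r_*$, which is (\ref{exc}). Together with the
Appendix, this proves (B).

\subsection{Case $p=0$}

Now $\Phi=qr/\Sigma$. For $q\neq0$, the product $\Phi\,\partial_r\Phi$ is
positive for $r<-1$ and for $0<r<1$, and $\Phi$ takes the value $\Phi(r_z)$
again only at $1/r_z$. Consider a non-extreme black hole with $m>0$. If $q^2>2$
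then $r_+r_->1$, and any $r_z$ with $\max(r_-,1/r_-)<1/r_z<r_+$ is admissible.
If $0<q^2<1$ then $r_-<0<r_+$, and any sufficiently negative $r_z$ is
admissible. In both cases WCP fails behind the inner horizon, although by (C) it
holds outside when $|C|\le1$.

Finally, a loop need not wind around a string. Take the wormhole $m=p=0$,
$q^2=1+b^2$, with $b>0$ small and $C$ arbitrary. Choose $\kappa q=1$, $E=2\mu$
and $J_z=0$. For $\mu>0$ the angular motion lies in an open hemisphere centred
on the equator, so it avoids the poles, and $\sigma=1$. We have
\be\lb{Rel}
R=(1-l^2)r^2-l^2b^2+4\mu r\Sigma+\mu^2\Sigma\,(4\Sigma-r^2-b^2).
\ee
Write $l=\rho/\sqrt{\rho^2+b^2}$, with $1\le\rho\le2$. In the limit $\mu=0$ we
find $J=l$, $\Lambda=2l$ and $r=\rho\cosh(b\phi/\rho)$, where $\phi=l\lambda$.
Hence
\be
T_1=2\int_0^\pi\left[\sqrt{1+\frac{b^2}{\rho^2}}\;
\frac{r+1/r}{1+b^2/r^2}-2\right]d\phi .
\ee
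For $\rho=1$ we have $r=1+O(b^2)$ and $r+1/r=2+O(b^4)$, so that
$T_1=-2\pi b^2+O(b^4)$. For $\rho=2$ we have $T_1=\pi+O(b^2)$.

Fix $b$ so small that these two values have opposite signs. The terms of
(\ref{Rel}) containing $\mu$ are positive for $r>0$. So for small $\mu>0$ the
largest zero of $R$ is the simple zero near $\rho$, and the change of sign
persists. This gives a self-intersecting incoming worldline with Lorentz factor
$2$ at infinity. Its loop is contractible in the complement of the strings, and
it exists for every $C$.

\section{Conclusion}

The absence of closed causal geodesics in the Brill spacetimes does not extend
to Lorentz-force motion, even for observers who start at infinity. In the
massless magnetic case, the protection asserted in \cite{CG} holds exactly up to
the Lorentz factor (\ref{Ec}). This corresponds to the speed $\sqrt5/3$ for
$C=0$ and $3/5$ for $C=\pm1$. For general charges it fails at one asymptotic end
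at least, as soon as $p\neq0$. The particles involved need a large
charge-to-mass ratio, but their mass and charge can both be taken as small as
one wishes. The results of \cite{TNUT,wnut} on geodesics, and those of \cite{CG}
on circular orbits, are not affected.

Some cases remain open. Outside a black hole with $m\ge0$, $p>0$ and $|C|\le1$,
WCP fails for $qr_+/np<1$ and holds for $qr_+/np\ge3+2n^2/r_+^2$. We have not
located the transition between these values, nor obtained a protection result
for all $\kappa$ when $m<0$. We have not classified completely the purely
electric spacetimes or the family (\ref{exc}). Nor have we determined the
smallest charge-to-mass ratio which allows a self-intersection.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix: The exceptional black holes}

We show that the family (\ref{exc}) contains black holes in which no worldline
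coming from $r=+\infty$ self-intersects anywhere. Take $|C|\le1$, $\mu=1$ and
\be
r_+=d,\qquad r_-=a=d^4,\qquad q/p=(1-a^2)/2a ,
\ee
with $d>0$ small. This fixes $m=(a+d)/2$ and $e^2=1+ad$, and all four charges
are non-zero. Both (\ref{exc}) and (\ref{dom}) hold for small $d$, so only
reflections in the inner block $r<a$ need to be considered.

Since $\Phi(a)=0$, a particle entering this block has $E=\E(a)\neq0$, and so
$\epsilon=\sgn E$. Along its worldline in this block,
\be\lb{Ain}
\Sigma|\E|=|E|\Sigma+k\,(a-r)(1+ar),\qquad\Sigma f=(r-a)(r-d),
\ee
where $k=-\epsilon\kappa p/2a$. As $\epsilon\Lambda\le2J-4|E|$, it is enough to
prove that $\Psi^2+8|E\Psi|>4l^2$ at every point of this part of the worldline.

Suppose that this fails at some radius $r$ on some worldline, for a sequence of
values $d\to0$. From $l^2<\E\Psi$ we obtain $|\Psi|+8|E|<4|\E|$, that is
\be\lb{Abad}
\frac\Sigma{4f}<1-2\left|\frac E\E\right| .
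\ee
In particular $(r^2-1)^2<4(a+d)|r|+4ad$, so that $r\to-1$. It follows that
\be
\frac\Sigma{4f}\ge\frac{r^2}{(r-a)(r-d)}=1-d+o(d),
\ee
and (\ref{Abad}) gives $|E/\E|\le d/2+o(d)$. By (\ref{Ain}) we then have $k>0$
and, at this radius,
\be
\Sigma|\E|=k\,[1+o(1)],\qquad|E|\le kd\,[\tfrac14+o(1)],\qquad
|\Psi|=2k\,[1+o(1)] .
\ee
But on its way in, the particle has passed through the radius $-d/2$. There
(\ref{Ain}) gives $\Sigma|\E|\le kd\,[\frac34+o(1)]$ and
$\Sigma f=d^2[\frac34+o(1)]$, so the radial equation implies
\be
l^2<\frac{(\Sigma\E)^2}{\Sigma f}\le k^2\,[\tfrac34+o(1)] .
\ee
Hence $\Psi^2>4l^2$ at the radius $r$ for small $d$, which is a contradiction.

\begin{thebibliography}{99}
\bibitem{godel} K. G\"odel, Rev. Mod. Phys. {\bf 21} (1949) 447.
\bibitem{haw} S.W. Hawking, Phys. Rev. D {\bf 46} (1992) 603.
\bibitem{brill} D.R. Brill, Phys. Rev. {\bf 133} (1964) B845.
\bibitem{misner} C.W. Misner, J. Math. Phys. {\bf 4} (1963) 924.
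\bibitem{bonnor} W.B. Bonnor, Proc. Camb. Phil. Soc. {\bf 66} (1969) 145.
\bibitem{TNUT} G. Cl\'ement, D. Gal'tsov and M. Guenouche, Phys. Lett. B
{\bf 750} (2015) 591 [arXiv:1508.07622].
\bibitem{wnut} G. Cl\'ement, D. Gal'tsov and M. Guenouche, Phys. Rev. D
{\bf 93} (2016) 024048 [arXiv:1509.07854].
\bibitem{sanzeni} G. Sanzeni, {\em Nonexistence of closed timelike geodesics in
Kerr spacetimes}, arXiv:2409.09094.
\bibitem{GH} G.W. Gibbons and C.A.R. Herdeiro, Class. Quantum Grav. {\bf 16}
(1999) 3619 [arXiv:hep-th/9906098].
\bibitem{novello} M. Novello, N.F. Svaiter and M.E.X. Guimar\~aes, Gen. Rel.
Grav. {\bf 25} (1993) 137.
\bibitem{CSS} E. Caponio, G. Sanzeni and S. Suhr, {\em Closed and broken
electromagnetic orbits in Kerr--Newman spacetime}, arXiv:2606.23446.
\bibitem{CG} G. Cl\'ement and M. Guenouche, {\em Motion of charged particles in
a NUTty Einstein-Maxwell spacetime and causality violation}, arXiv:1606.08457.
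\bibitem{miller} J.G. Miller, M.D. Kruskal and B.B. Godfrey, Phys. Rev. D
{\bf 4} (1971) 2945.
\bibitem{ZS} R.L. Zimmerman and B.Y. Shahir, Gen. Rel. Grav. {\bf 21} (1989)
821.
\bibitem{kagra} V. Kagramanova, J. Kunz, E. Hackmann and C. L\"ammerzahl, Phys.
Rev. D {\bf 81} (2010) 124044 [arXiv:1002.4342].
\bibitem{DJH} S. Deser, R. Jackiw and G. 't Hooft, Ann. Phys. {\bf 152} (1984)
220.
\end{thebibliography}

\end{document}
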